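\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Small gaps of circular $\beta$-ensemble via log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorem of Feng and Wei that the smallest gaps of the circular $\beta$-ensemble (C$\beta$E), multiplied by $n^{\frac{\beta+2}{\beta+1}}$ and marked with their locations, tend to a Poisson point process with an explicit intensity. Their theorem concerns positive integers $\beta$; the proof given here applies to every $\beta>0$. It rests on Pr\'ekopa's theorem on marginals of log-concave functions and on one evaluation of the Morris integral. No multi-point correlation function has to be estimated.
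\end{abstract}

\maketitle

\section{Introduction}

The study of the smallest gaps between eigenvalues of random matrices began with determinantal models. Vinson \cite{V} treated CUE and GUE, Soshnikov \cite{So} treated translation invariant kernels, and Ben Arous-Bourgade \cite{BB} obtained the Poisson limit for the smallest gaps of CUE and GUE at the scale $n^{-4/3}$. Feng-Wei \cite{FW} went beyond the determinantal case: they proved the Poisson limit for C$\beta$E when $\beta$ is a positive integer, and conjectured it for all $\beta>0$. The corresponding results for GOE and GSE are in \cite{FTW,FLY}.

The proof in \cite{FW} is by factorial moments. After clusters of close points have been excluded, the $k$-th moment is compared with the partition function of a log-gas in which $k$ particles carry charge $2$. The hard step is to find the asymptotics of these partition functions. It is carried out with generalized hypergeometric functions for $k=2$, which is where $\beta$ must be an integer, and then by induction on $k$.

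Recently, Assiotis-Najnudel \cite{AN} proved uniform bounds for the joint moments of the characteristic polynomial of C$\beta$E, and Chhaibi-M\'eliot-Najnudel-Nikeghbali \cite{CMNN} proved the Fisher-Hartwig formula for these moments. Together these results give the asymptotics of the above partition functions for every $\beta>0$, so they could replace the hard step of \cite{FW}. Their proofs, however, need a long analysis of random orthogonal polynomials and, in \cite{CMNN}, Gaussian multiplicative chaos.

In this paper we show that these asymptotics are not needed. We vary one gap at a time, and we obtain the required independence from the log-concavity of the joint density of the gaps. No result of \cite{FW,AN,CMNN} is used.

\subsection{Main results}
Fix $\beta>0$ and let $\T=\R/2\pi\mathbb Z$, identified with $[-\pi,\pi)$. The eigenangles $\theta_1,\dots,\theta_n\in\T$ of C$\beta$E have the joint density
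\begin{equation}\label{joint}
\frac1{C_{\beta,n}}\prod_{j<k}|e^{\ii\theta_j}-e^{\ii\theta_k}|^\beta,\qquad
C_{\beta,n}=(2\pi)^n\frac{\Gamma(1+n\beta/2)}{\Gamma(1+\beta/2)^n}.
\end{equation}
Let $\theta_{(1)}<\dots<\theta_{(n)}$ be the ordered eigenangles and let $\theta_{(n+1)}=\theta_{(1)}+2\pi$. On $[0,\infty)\times\T$ we consider the point process
\[
\chi^{(n)}=\sum_{i=1}^n\delta_{\left(n^\gamma(\theta_{(i+1)}-\theta_{(i)}),\,\theta_{(i)}\right)},\qquad \gamma=\frac{\beta+2}{\beta+1},
\]
and the measure
\[
\mu(du\,dx)=\frac{A_\beta}{2\pi}\,u^\beta\,du\,dx,\qquad
A_\beta=\frac1{2\pi}\,\frac{(\beta/2)^\beta\,\Gamma(1+\beta/2)^3}{\Gamma(1+\beta)\,\Gamma(1+3\beta/2)}.
\]

\begin{thm}\label{main}
For every $\beta>0$, as $n\to\infty$, the process $\chi^{(n)}$ converges in distribution to the Poisson point process $\chi$ with intensity $\mu$, that is, with
\[
\E\chi(A\times I)=\frac{A_\beta|I|}{2\pi}\int_Au^\beta du
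\]
for bounded Borel sets $A\subset\R_+$ and Borel sets $I\subseteq\T$. The numbers of points in any finite family of such sets $A\times I$ also converge jointly in distribution.
\end{thm}

For COE, CUE and CSE the constants are $A_1=\frac1{24}$, $A_2=\frac1{24\pi}$ and $A_4=\frac1{270\pi}$.

\begin{cor}\label{kth}
Let $t_k$ denote the $k$-th smallest gap and put $\tau_k=n^\gamma\left(\frac{A_\beta}{\beta+1}\right)^{1/(\beta+1)}t_k$. For every $\beta>0$ and $x>0$,
\[
\lim_{n\to\infty}\PP(\tau_k\le x)=\int_0^x\frac{\beta+1}{(k-1)!}\,y^{k(\beta+1)-1}e^{-y^{\beta+1}}dy.
\]
\end{cor}

Indeed, $\tau_k\le x$ means that $\chi^{(n)}$ has at least $k$ points in a strip $[0,u]\times\T$ of $\mu$-measure $x^{\beta+1}$, and the right side is the probability that a Poisson variable with this mean is at least $k$.

\subsection{Laplace functionals and log-concave functions}
We recall the three classical facts that will be used.

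Write $\chi^{(n)}(f)=\int f\,d\chi^{(n)}$. Convergence in distribution to the Poisson process with intensity $\mu$ is equivalent to
\begin{equation}\label{goal}
\lim_{n\to\infty}\E e^{-\chi^{(n)}(f)}=\exp\Big(-\int(1-e^{-f})\,d\mu\Big)
\end{equation}
for all continuous $f\ge0$ with compact support \cite[Lemma 12.2 and Theorem 16.16]{K}. We will prove \eqref{goal} for every $\mu$-integrable Borel function $f\ge0$. Applied to simple functions, this also gives the last assertion of Theorem \ref{main}.

A function $q\ge0$ is log-concave if $\log q$ is concave, the value $-\infty$ being allowed. Pr\'ekopa's theorem \cite{P} states that if $q(t,y)$ is log-concave on $\R\times\R^d$ and integrable in $y$, then $t\mapsto\int q(t,y)\,dy$ is log-concave.

Finally, the Morris integral \cite[(4.4)]{For} states that for $a\ge0$,
\begin{multline}\label{morris}
\int_{[0,2\pi]^N}\prod_{j=1}^N|1-e^{\ii y_j}|^{2a}\prod_{j<k}|e^{\ii y_j}-e^{\ii y_k}|^\beta\,dy\\
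=(2\pi)^N\prod_{j=0}^{N-1}\frac{\Gamma(1+2a+j\beta/2)\,\Gamma(1+(j+1)\beta/2)}{\Gamma(1+a+j\beta/2)^2\,\Gamma(1+\beta/2)}.
\end{multline}
The case $a=0$ is the value of $C_{\beta,n}$ in \eqref{joint}.

\subsection{Strategy and key lemmas}
Let $n\ge3$. Starting from $x_1=\theta_1$, list the eigenangles counterclockwise as real numbers $x_1<\dots<x_n<x_{n+1}=x_1+2\pi$, and let $s_i=x_{i+1}-x_i$. Then
\[
\chi^{(n)}=\sum_{i=1}^n\delta_{(n^\gamma s_i,\;x_i\bmod2\pi)}.
\]
By \eqref{joint}, $x_1$ is uniform on $\T$ and independent of $s=(s_1,\dots,s_n)$. On the simplex $\Sigma=\{s_i>0,\ \sum s_i=2\pi\}$, with respect to $ds_1\cdots ds_{n-1}$, the vector $s$ has the density
\begin{equation}\label{p}
p(s)=\frac{2\pi(n-1)!}{C_{\beta,n}}\prod_{1\le j<k\le n}\Big(2\sin\frac{s_j+\dots+s_{k-1}}2\Big)^\beta .
\end{equation}
Its law is invariant under cyclic shifts of the indices. Below, $C$ and the constants implied by $O(\cdot)$ and $\asymp$ depend only on $\beta$, unless otherwise stated.

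The first lemma describes one gap.

\begin{lem}\label{one}
Each $s_i$ has the density $(2\sin(t/2))^\beta m(t)$ on $(0,2\pi)$, for a function $m=m_n$ on $[0,\infty)$ with the following properties. If $\kappa_n=m(0)$, then
\begin{equation}\label{flat}
\lim_{n\to\infty}\frac{\kappa_n}{n^{\beta+1}}=A_\beta,\qquad (1-Cnt)\,\kappa_n\le m(t)\le\kappa_n\quad(t\ge0).
\end{equation}
Moreover, $\E s_i^2\le Cn^{-2}$.
\end{lem}

For a bounded Borel function $h\ge0$ with bounded support, put
\[
\nu(h)=\kappa_n\int_0^\infty h(t)\,t^\beta dt.
\]
The second lemma says that, once a gap is known to be much smaller than $1/n$, its exact size is almost independent of the other small gaps.

\begin{lem}\label{decouple}
Let $0<r\le1/n$ and $1\le i\le n$. Let $G$ be a Borel function of the truncated gaps $\min(s_j,r)$, $j\ne i$, with values in $[0,1]$. Then there is a number $g\in[0,1]$ such that, for all bounded Borel $h\ge0$ vanishing outside $[0,r]$,
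\[
\E[h(s_i)\,G]=\big(g+O(nr)\big)\,\nu(h).
\]
For $G=1$ one can take $g=1$.
\end{lem}

The third lemma is a variance bound which is insensitive to the scale of the gaps.

\begin{lem}\label{var}
For every smooth $F:\R^n\to\R$,
\[
\Var F(s)\le\frac1\beta\sum_{i=1}^n\E\big[(s_i\,\partial_iF(s))^2\big].
\]
\end{lem}

These lemmas are combined as follows. To identify a Poisson limit, one has to show that the presence of a gap of size $n^{-\gamma}$ does not bias the rest of the process. The number $g$ in Lemma \ref{decouple} does not depend on $h$. So we may replace this gap by one of an intermediate size $r$, where $n^{-\gamma}\ll r\ll n^{-1}$. Gaps of size $r$ are plentiful, and by Lemma \ref{var} a smoothed count of them is asymptotically deterministic. Weighting by such a count produces no bias.

Several of these ideas have earlier sources. Viewing a close pair as a particle of charge $2$, and computing $A_\beta$ from \eqref{morris}, come from \cite{FW}. The induction in \cite{FW} also exploits the concentration of the count in a wide window, which is deduced there from the hypergeometric estimate. Johnston \cite{J} derived bounds for single gaps of $\beta$-ensembles from log-concavity. He also reports an anonymous preprint showing that the limiting gap density divided by $t^\beta$ is log-concave, and we use an analogous fact for finite $n$. Lemma \ref{var} is a case of the Brascamp-Lieb inequality \cite{BL}, which Boursier \cite{Bo1,Bo2} applied to the gaps of circular Riesz gases. Its derivation from Pr\'ekopa's theorem is known (see \cite{BoL,CE}) and is included for completeness. Testing for the Poisson law by removing one point is the principle of the Chen-Stein method \cite{Ch}. What this paper adds is Lemma \ref{decouple} and the passage through the intermediate scale $r$.

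\section{Proof of Lemma \ref{one}}\label{sec:one}

By cyclic symmetry we may take $i=1$. Write $t=s_1$ and put the origin at the midpoint of this gap. Its endpoints are then $\pm t/2$, and the other particles are at
\[
y_j=t/2+s_2+\dots+s_{j+1},\qquad 1\le j\le n-2.
\]
The map $(s_1,\dots,s_{n-1})\mapsto(t,y)$ has Jacobian $1$, and
\begin{equation}\label{trig}
4\sin\frac{y_j-t/2}2\,\sin\frac{y_j+t/2}2=2\cos\frac t2-2\cos y_j .
\end{equation}
Hence $(t,y)$ has the density $(2\sin(t/2))^\beta q(t,y)$, where
\[
q(t,y)=\frac{2\pi(n-1)!}{C_{\beta,n}}\prod_{j<k}\Big(2\sin\frac{y_k-y_j}2\Big)^\beta\prod_{j=1}^{n-2}\Big(2\cos\frac t2-2\cos y_j\Big)_+^\beta
\]
for $0\le t\le2\pi$ and $0<y_1<\dots<y_{n-2}<2\pi$, and $q=0$ otherwise. We record two properties of $q$.
\begin{enumerate}
\item[(a)] For each $y$, the function $q(t,y)$ is continuous and nonincreasing in $t\ge0$.
\item[(b)] The function $q$ is log-concave. Indeed, it is positive exactly on the convex set $\{0\le t/2<y_1<\dots<y_{n-2}<2\pi-t/2\}$. There, by \eqref{trig}, it is a constant times a product of factors $\sin^\beta\ell$, with $\ell$ linear and taking values in $(0,\pi)$.
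\end{enumerate}
Define $m(t)=\int q(t,y)\,dy$. Then $s_1$ has the stated density, $m$ is continuous and nonincreasing on $[0,\infty)$, and $m(2\pi)=0$. By Pr\'ekopa's theorem, $m$ is log-concave.

To compute $\kappa_n=m(0)$, note that $2-2\cos y=|1-e^{\ii y}|^2$. We apply \eqref{morris} with $N=n-2$ and $a=\beta$, and divide by $(n-2)!$ because $y$ is ordered. With $\Gamma_j=\Gamma(1+j\beta/2)$ the product telescopes:
\[
\kappa_n=\frac{(2\pi)^{n-1}(n-1)}{C_{\beta,n}}\prod_{j=0}^{n-3}\frac{\Gamma_{j+4}\Gamma_{j+1}}{\Gamma_{j+2}^2\Gamma_1}
=\frac{n-1}{2\pi}\,\frac{\Gamma_1^3}{\Gamma_2\Gamma_3}\,\frac{\Gamma_{n+1}}{\Gamma_{n-1}}.
\]
Since $\Gamma_{n+1}/\Gamma_{n-1}\sim(n\beta/2)^\beta$, we obtain $\kappa_n\sim A_\beta n^{\beta+1}$.

Now choose $t_*\in(0,2\pi)$ with $m(t_*)=\kappa_n/e$. By concavity of $\log m$, the ratio $m(t)/\kappa_n$ is at least $e^{-t/t_*}$ for $t\le t_*$ and at most $e^{-t/t_*}$ for $t\ge t_*$. Since this ratio lies in $[0,1]$,
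\begin{equation}\label{twosided}
1-t/t_*\le m(t)/\kappa_n\le e^{1-t/t_*}\qquad(t\ge0).
\end{equation}
It follows that
\[
1=\int_0^{2\pi}(2\sin(t/2))^\beta m(t)\,dt\asymp\kappa_n\,t_*^{\beta+1}.
\]
Here the upper bound uses $2\sin(t/2)\le t$, and the lower bound uses $2\sin(t/2)\ge2t/\pi$ on $[0,t_*/2]$. Therefore $t_*\asymp1/n$, and \eqref{twosided} gives both \eqref{flat} and $\E s_1^2\le C\kappa_nt_*^{\beta+3}\le Cn^{-2}$. \qed

\section{Proof of Lemma \ref{decouple}}

Take $i=1$ and use the coordinates $(t,y)$ of \S\ref{sec:one}. When $y$ is fixed, the only gaps besides $s_1$ that depend on $t$ are its two neighbours
\[
s_2=y_1-t/2,\qquad s_n=2\pi-y_{n-2}-t/2 .
\]
If $q(3r,y)>0$, then $y_1$ and $2\pi-y_{n-2}$ exceed $3r/2$, so both neighbours exceed $r$ for every $t\in(0,r]$. For such $y$, the value $G=G(t,y)$ is thus the same for all $t\in(0,r]$. Consequently
\[
g=\frac1{\kappa_n}\int G(t,y)\,q(3r,y)\,dy\in[0,1]
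\]
does not depend on $t\in(0,r]$. By property (a) and \eqref{flat}, for these $t$,
\[
0\le\int G(t,y)\,q(t,y)\,dy-g\kappa_n\le m(t)-m(3r)\le Cnr\,\kappa_n .
\]
Multiply by $h(t)(2\sin(t/2))^\beta=h(t)\,t^\beta(1+O(r^2))$ and integrate over $t$. This gives the assertion, since $r^2\le nr\le1$. If $G=1$, then $g=m(3r)/\kappa_n=1+O(nr)$. \qed

\section{Proof of Lemma \ref{var}}

Let $V=-\log p$. On $(0,2\pi)$ we have $(-\log\sin(t/2))''=(2\sin(t/2))^{-2}\ge t^{-2}$. So every factor in \eqref{p} contributes a convex term to $V$. The $n$ pairs of neighbouring particles give the factors $(2\sin(s_i/2))^\beta$, $1\le i\le n$. Keeping only these, we get
\[
V''(s)[v,v]\ge\beta\sum_{i=1}^n\frac{v_i^2}{s_i^2}\qquad\text{whenever }\sum_iv_i=0 .
\]
Put $Q=\beta^{-1}\sum_i(s_i\partial_iF)^2$. For $0<\eta<1/n$, let $K=\{s\in\Sigma:\min_is_i\ge\eta\}$ and
\[
\Phi(z,s)=V(s)+zF(s)+\frac{z^2}2\big(Q(s)+\eta\big),\qquad z\in\R,\ s\in K.
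\]
At $z=0$, the second derivative of $\Phi$ in a direction $(a,v)\neq0$ with $\sum_iv_i=0$ is
\[
V''[v,v]+2a\sum_iv_i\partial_iF+a^2(Q+\eta)\ge\beta\sum_i\Big(\frac{v_i}{s_i}+\frac{a\,s_i\partial_iF}\beta\Big)^2+\eta a^2>0 .
\]
Since $K$ is compact and convex, $\Phi$ is convex on $[-z_0,z_0]\times K$ for some $z_0>0$. By Pr\'ekopa's theorem, $z\mapsto\log\int_Ke^{-\Phi(z,s)}ds$ is concave on this interval. Its second derivative at $0$ is therefore nonpositive, which reads
\[
\Var(F\mid s\in K)\le\E(Q\mid s\in K)+\eta .
\]
As $F$ and $Q$ are bounded on $\Sigma$, letting $\eta\to0$ proves the lemma. \qed

\section{Proof of Theorem \ref{main}}

Until \S\ref{sec:general}, the function $f\ge0$ is Lipschitz on $[0,\infty)\times\T$, and $f(u,x)=0$ for $u\ge M$. Constants may now depend on $f$. Put $\eps=n^{-\gamma}$ and
\[
\Psi(\lambda)=\int(1-e^{-\lambda f})\,d\mu,\qquad 0\le\lambda\le1 .
\]

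\subsection{Poisson limit with equally spaced locations}
We first replace the locations of the gaps by equally spaced points. For fixed $a\in\T$ let
\[
f_i(t)=f\Big(\frac t\eps,\ a+\frac{2\pi(i-1)}n\Big),\qquad X_a=\sum_{i=1}^nf_i(s_i),\qquad L(\lambda)=\E e^{-\lambda X_a}.
\]
We claim that
\begin{equation}\label{claim}
\lim_{n\to\infty}\E e^{-X_a}=e^{-\Psi(1)}.
\end{equation}

Let $r=\sqrt{\eps/n}$, so that $nr\to0$ and $r/\eps\to\infty$. Take $n$ so large that $M\eps\le r/2$. All the estimates below are uniform in $\lambda\in[0,1]$. Define
\[
h_i=f_ie^{-\lambda f_i},\qquad w_i=\nu(h_i),\qquad G_i=\exp\Big(-\lambda\sum_{j\ne i}f_j(s_j)\Big).
\]
By \eqref{flat} we have $n\kappa_n\eps^{\beta+1}\to A_\beta$. Substituting $t=\eps u$ in $\nu(h_i)$ and passing to the limit in a Riemann sum, we find
\begin{equation}\label{w}
0\le w_i\le\frac Cn,\qquad\sum_{i=1}^nw_i=\int fe^{-\lambda f}d\mu+o(1)=\Psi'(\lambda)+o(1).
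\end{equation}
Each $f_j$ vanishes on $[r/2,\infty)$, so Lemma \ref{decouple} applies to $G_i$. Let $g_i$ be the number it provides. Taking $h=h_i$ gives
\begin{equation}\label{small}
-L'(\lambda)=\sum_{i=1}^n\E[h_i(s_i)\,G_i]=\sum_{i=1}^nw_ig_i+O(nr).
\end{equation}

Next we express the same sum through gaps of size $r$. Fix once and for all a smooth function $\phi\ge0$, not identically zero, supported in $[1/2,1]$, and set
\[
b=\nu\big(\phi(\cdot/r)\big)\asymp\kappa_nr^{\beta+1},\qquad W=\frac1b\sum_{i=1}^nw_i\,\phi(s_i/r).
\]
If $\phi(s_i/r)\ne0$, then $f_i(s_i)=0$, and hence $G_i=e^{-\lambda X_a}$. So Lemma \ref{decouple} with $h=\phi(\cdot/r)$, applied to $G=G_i$ and to $G=1$, gives
\begin{equation}\label{middle}
\E\big[We^{-\lambda X_a}\big]=\sum_{i=1}^nw_ig_i+O(nr),\qquad \E W=\sum_{i=1}^nw_i+O(nr).
\end{equation}
Moreover, $|s_i\partial_iW|\le C(nb)^{-1}\mathbf 1_{\{s_i\le r\}}$, and $\PP(s_i\le r)\le\kappa_nr^{\beta+1}\le Cb$ by Lemma \ref{one}. Thus Lemma \ref{var} yields
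\begin{equation}\label{conc}
\Var W\le\frac C{nb}\le C\Big(\frac\eps r\Big)^{\beta+1}\longrightarrow0 .
\end{equation}
By \eqref{w}, \eqref{middle} and \eqref{conc}, $\E|W-\Psi'(\lambda)|\to0$. Comparing \eqref{small} with \eqref{middle}, we conclude that
\[
-L'(\lambda)=\E\big[We^{-\lambda X_a}\big]+o(1)=\Psi'(\lambda)L(\lambda)+o(1).
\]
Hence $(e^\Psi L)'\to0$ uniformly on $[0,1]$. Since $e^{\Psi(0)}L(0)=1$, this proves \eqref{claim}.

\subsection{Locations of the gaps}
Because $x_1$ is independent of $s$, \eqref{claim} and dominated convergence give $\E e^{-X_{x_1}}\to e^{-\Psi(1)}$. To compare $X_{x_1}$ with $\chi^{(n)}(f)$, let
\[
D_i=x_i-x_1-\frac{2\pi(i-1)}n=\sum_{j<i}\Big(s_j-\frac{2\pi}n\Big),\qquad1\le i\le n+1 .
\]
By cyclic symmetry $\E D_i=0$, so Lemmas \ref{var} and \ref{one} give $\E D_i^2\le\beta^{-1}\sum_j\E s_j^2\le C/n$. Let $\ell=\lceil\sqrt n\,\rceil$, and let $S$ consist of $n+1$ and the indices $i\le n$ with $i\equiv1\pmod\ell$. Since $x_i$ increases with $i$,
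\[
\max_i|D_i|\le\max_{i\in S}|D_i|+\frac{2\pi\ell}n,\qquad\text{while}\qquad\E\max_{i\in S}D_i^2\le\frac{C|S|}n\to0 .
\]
So $\max_i|D_i|\to0$ in probability. As $f$ is Lipschitz,
\[
|\chi^{(n)}(f)-X_{x_1}|\le C\max_i|D_i|\cdot\#\{i:s_i\le M\eps\}.
\]
The last factor has expectation at most $n\kappa_n(M\eps)^{\beta+1}\le C$. The right side therefore tends to $0$ in probability, and \eqref{goal} holds for $f$.

\subsection{General test functions}\label{sec:general}
Each $x_i\bmod2\pi$ is uniform and independent of $s$. Hence Lemma \ref{one} gives, for every Borel function $h\ge0$ on $[0,\infty)\times\T$,
\[
\E\chi^{(n)}(h)\le\frac{n\kappa_n\eps^{\beta+1}}{2\pi}\iint h(u,x)\,u^\beta\,du\,dx\le C\int h\,d\mu ,
\]
with $C$ depending only on $\beta$. Consequently, on nonnegative functions, both $f\mapsto\E e^{-\chi^{(n)}(f)}$ and the right side of \eqref{goal} are Lipschitz for the $L^1(\mu)$ norm, uniformly in $n$. Every nonnegative $f\in L^1(\mu)$ is an $L^1(\mu)$ limit of nonnegative Lipschitz functions with compact support. Thus \eqref{goal} holds for all such $f$, and Theorem \ref{main} is proved. \qed

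\begin{thebibliography}{99}
\bibitem{AN} T. Assiotis and J. Najnudel, Moments of C$\beta$E field partition function, $\mathsf{Sine}_\beta$ correlations and stochastic zeta, arXiv:2602.08739.
\bibitem{BB} G. Ben Arous and P. Bourgade, Extreme gaps between eigenvalues of random matrices, Ann. Probab. 41 (2013), 2648--2681.
\bibitem{BoL} S. G. Bobkov and M. Ledoux, From Brunn-Minkowski to Brascamp-Lieb and to logarithmic Sobolev inequalities, Geom. Funct. Anal. 10 (2000), 1028--1052.
\bibitem{Bo1} J. Boursier, Optimal local laws and CLT for the circular Riesz gas, arXiv:2112.05881.
\bibitem{Bo2} J. Boursier, Decay of correlations and thermodynamic limit for the circular Riesz gas, arXiv:2209.00396.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976), 366--389.
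\bibitem{Ch} L. H. Y. Chen, Poisson approximation for dependent trials, Ann. Probab. 3 (1975), 534--545.
\bibitem{CMNN} R. Chhaibi, P.-L. M\'eliot, J. Najnudel and A. Nikeghbali, Fisher-Hartwig asymptotics and critical moments for the circular beta ensemble, arXiv:2611.02205.
\bibitem{CE} D. Cordero-Erausquin, On Berndtsson's generalization of Pr\'ekopa's theorem, Math. Z. 249 (2005), 401--410.
\bibitem{FLY} R. Feng, J. Li and D. Yao, Small gaps of GSE, arXiv:2409.03324.
\bibitem{FTW} R. Feng, G. Tian and D. Wei, Small gaps of GOE, Geom. Funct. Anal. 29 (2019), 1794--1827.
\bibitem{FW} R. Feng and D. Wei, Small gaps of circular $\beta$-ensemble, Ann. Probab. 49 (2021), 997--1032.
\bibitem{For} P. J. Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.
\bibitem{J} S. G. G. Johnston, Log-concavity and concentration bounds for $\beta$-ensemble gaps, arXiv:2601.04869.
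\bibitem{K} O. Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.
\bibitem{P} A. Pr\'ekopa, On logarithmic concave measures and functions, Acta Sci. Math. (Szeged) 34 (1973), 335--343.
\bibitem{So} A. Soshnikov, Statistics of extreme spacing in determinantal random point processes, Mosc. Math. J. 5 (2005), 705--719.
\bibitem{V} J. Vinson, Closest spacing of eigenvalues, Ph.D. thesis, Princeton University, 2001.
\end{thebibliography}

\end{document}
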